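\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Altafi--Lundqvist classification]{An elementary proof of the Altafi--Lundqvist classification for the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altafi and Lundqvist determined when every artinian ideal generated by $\mu$ monomials of degree $d$ in $n$ variables defines an algebra with the weak Lefschetz property. We give a short, self-contained proof of their theorem that needs no computer calculations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a standard graded artinian algebra over a field of characteristic zero. How much must one know about $A$ to be sure that some linear form induces, for every $i$, a map $A_i\to A_{i+1}$ that is injective or surjective? When such a form exists, $A$ is said to have the \emph{weak Lefschetz property (WLP)}.

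By a theorem of Stanley \cite{St} and Watanabe \cite{Wa}, it is enough to know that $A$ is a monomial complete intersection. One further generator can destroy the property, as the ideal $(x^3,y^3,z^3,xyz)$ shows \cite{BK}.

For an ideal generated by monomials of a single degree $d$, the simplest invariant is the number $\mu$ of generators. Mezzetti and Mir\'o-Roig \cite{MM} found the least $\mu$ for which the map $A_{d-1}\to A_d$ can fail to be injective. Altafi and Boij \cite{AB} found the greatest $\mu$ for which it can fail to be surjective. Altafi and Lundqvist then gave the complete answer.

\begin{theorem}[{\cite[Theorem 1.1]{AL}}]\label{thm:main}
Let $\Bbbk$ be a field of characteristic zero, let $n\geq3$ and $d\geq2$, and put $S=\Bbbk[x_1,\ldots,x_n]$. Define
$$
\alpha(n,d)=\begin{cases}
4 & \text{if } n=3,\ d\equiv3 \pmod 6,\\
5 & \text{if } n=3,\ d\not\equiv3 \pmod 6,\\
n+2 & \text{if } d=2 \text{ and } n\geq4 \text{ is even},\\
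9 & \text{if } (n,d)=(5,2),\\
n+3 & \text{if } d=2 \text{ and } n\geq7 \text{ is odd},\\
6 & \text{if } (n,d)=(4,3),\\
n+1 & \text{otherwise},
\end{cases}
$$
and $\beta(n,d)=\binom{n+d-1}{d}-\tau(n,d)$, where
$$
\tau(n,d)=\begin{cases}
3d-3 & \text{if } n=3 \text{ and } d \text{ is odd},\\
3d-2 & \text{if } n=3 \text{ and } d \text{ is even},\\
2d & \text{if } n\geq4.
\end{cases}
$$
Let $\Sigma_{n,d}$ be the set of integers in $[\alpha(n,d),\beta(n,d)]$, with $10$ removed if $(n,d)=(6,2)$. Then there is an artinian ideal $I\subset S$, minimally generated by $\mu$ monomials of degree $d$, such that $S/I$ fails the WLP, if and only if $\mu\in\Sigma_{n,d}$. The interval $[\alpha(n,d),\beta(n,d)]$ is empty precisely when $(n,d)=(3,2)$.
\end{theorem}

\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

The only earlier proof we know is that of \cite{AL}. It builds on \cite{AB,MM,MMN}, on a classification of quadratic tensor products \cite{MNS}, and on the three-variable results of \cite{GLN}. The latter rest in turn on the work of Cook and Nagel \cite{CN} on syzygy bundles and lozenge tilings. It also needs several Hilbert function computations and machine verifications.

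The present proof assumes none of these results. It is shorter for three main reasons.
\begin{enumerate}
\item A two-term inequality for tensor products (Lemma \ref{lem:tensor}) supplies both the induction step and the base cases in four and five variables.
\item Almost complete intersections in three variables are settled by Rolle's theorem and the fact that a real polynomial of odd degree has a real root (Proposition \ref{prop:three}). No bundles or tilings are needed.
\item The algebras with few generators in four or more variables are handled by filtering them by complete intersections (Lemma \ref{lem:box}). No list of graphs has to be checked.
\end{enumerate}
We keep from \cite{AL} the induction that adds two variables at a time, as well as several of the examples. Our proof of the upper bound $\beta(n,d)$ is a shortened form of the argument of \cite{AB}. Other borrowed ideas are credited where they occur.

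\section{Preliminaries and plan of the proof}\label{sec:prel}

A \emph{monomial algebra} is the quotient $A$ of a polynomial ring by a proper artinian monomial ideal $I$. We write $\ell$, or $\ell_A$, for the sum of the variables. If some linear form has maximal rank in all degrees, then so does a general one, and rescaling the variables turns it into $\ell$ (see \cite[Proposition 2.2]{MMN}). The matrices of $\ell$ have integer entries, so their ranks are the same over all fields of characteristic zero. \emph{We therefore assume from now on that $\Bbbk=\mathbb R$.}

Put
$$
\kappa(A)=\min\{i : (0:_A\ell)_i\neq0\},\qquad
\gamma(A)=\max\{i : (A/\ell A)_i\neq0\}.
$$
Since $A/\ell A$ is standard graded, the map $\ell\colon A_i\to A_{i+1}$ fails to be surjective exactly for $0\le i<\gamma(A)$. Hence
\begin{equation}\label{eq:crit}
A \text{ fails the WLP}\iff\kappa(A)<\gamma(A).
\end{equation}
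This observation also appears in the proof of \cite[Theorem 2.3]{Hoa}.

Let $x_i$ act on $\Bbbk[X_1,\ldots,X_n]$ as $\partial/\partial X_i$, and denote the action by $\circ$. We call a form $F$ \emph{invariant} if $\ell\circ F=0$. Equivalently, $F$ is unchanged when the same constant is added to all the variables. The dual of $(A/\ell A)_D$ is the space of invariant forms of degree $D$ annihilated by $I$. A monomial of degree $D$ annihilates a form of degree $D$ if and only if the corresponding monomial does not occur in it.

In three variables we write $x,y,z$ and $X,Y,Z$, and we put
$$V=(X-Y)(X-Z)(Y-Z).$$
The invariant forms are the binary forms in $P=X-Z$ and $Q=Y-Z$, and $x,y$ act on them as $\partial/\partial P$, $\partial/\partial Q$. So for an invariant form $F$ of degree $D$ and $0\le a\le D+1$,
\begin{equation}\label{eq:div}
x^a\circ F=0\iff (Y-Z)^{D-a+1}\text{ divides }F,
\end{equation}
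and symmetrically for $y$ and $z$. In particular, for $k\geq0$, the invariant forms of degree $d-1+k$ annihilated by $x^d,y^d,z^d$ are the forms
\begin{equation}\label{eq:VG}
V^kG,\qquad G\text{ invariant of degree }d-1-2k.
\end{equation}

\begin{lemma}\label{lem:hf}
Let $A=\Bbbk[x,y,z]/(x^d,y^d,z^d,x^ay^bz^c)$ with $a+b+c=d$. If $\max(a,b,c)\leq2k$ and $3k\leq d$, then $\dim A_{d-1+k}-\dim A_{d-2+k}=d-3k$.
\end{lemma}

\begin{proof}
The least common multiple of two generators has degree at least $2d-2k\geq d+k$. Below that degree no monomial is divisible by two generators, so the difference is $(d+k)-4k$.
\end{proof}

\subsection*{Outline of the methods}
To prove failure of the WLP we bound $\kappa$ from above and $\gamma$ from below, and both bounds pass to tensor products. To prove its presence we count the terms of an invariant form when $\mu$ is large, and the real linear factors of such a form when $(n,\mu)=(3,4)$. The remaining algebras are built from complete intersections whose middle degrees nearly coincide.

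\subsection*{Organization of the paper}
Section \ref{sec:tensor} treats tensor products. Sections \ref{sec:many} and \ref{sec:aci} give the examples from which all the others are obtained. Section \ref{sec:presence} covers the cases in which the WLP is forced. The parts are assembled in Section \ref{sec:proof}, and Section \ref{sec:remark} comments on the gap at $(6,2,10)$.

\section{Tensor products and the failure of the WLP}\label{sec:tensor}

The first part of the next lemma and the case $r=1$ of the second are a form of \cite[Lemma 7.8]{BMMNZ}. Kernel elements like the one in the proof are familiar from the Clebsch--Gordan decomposition, and they occur in \cite{AL} and \cite[Section 4]{GS}.

\begin{lemma}\label{lem:tensor}
Let $B$ and $C$ be monomial algebras.
\begin{enumerate}
\item[(a)] We have $\gamma(B\otimes C)\geq\gamma(B)+\gamma(C)$.
\item[(b)] If $u\in B_i$ and $v\in C_j$ are non-zero, and $\ell_B^ru=0$ and $\ell_C^rv=0$, then $\kappa(B\otimes C)\leq i+j+r-1$.
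\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(B\otimes C)/(\ell)$ maps onto $B/(\ell_B)\otimes C/(\ell_C)$. For (b) we may take $r$ minimal. Consider
$$f=\sum_{t=0}^{r-1}(-1)^t\,\ell_B^{\,r-1-t}u\otimes\ell_C^{\,t}v .$$
The summands have distinct bidegrees, and by minimality the first or the last one is non-zero. Thus $f\neq0$, while $\ell f=\ell_B^ru\otimes v\pm u\otimes\ell_C^rv=0$.
\end{proof}

Taking $r=1$ recovers the induction step of \cite[Theorem 3.1]{AL}.

\begin{corollary}\label{cor:peak}
If $B$ fails the WLP and $\dim C_{j-1}<\dim C_j>\dim C_{j+1}$ for some $j$, then $B\otimes C$ fails the WLP.
\end{corollary}

\begin{proof}
We have $\kappa(C)\leq j\leq\gamma(C)$, so
\[\kappa(B\otimes C)\leq\kappa(B)+j<\gamma(B)+j\leq\gamma(B\otimes C).\qedhere\]
\end{proof}

Let $C$ be the quotient of $\Bbbk[x,y]$ by an artinian ideal generated by monomials of degree $d$. Then
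\begin{equation}\label{eq:two}
\dim C_{d-2}<\dim C_{d-1}>\dim C_d,\qquad\text{and so}\qquad\gamma(C)\geq d-1.
\end{equation}

\section{Failure of the WLP with at least $n+2$ generators}\label{sec:many}

\subsection{The case $\mu\in[2n-1,\beta(n,d)]$}

We use the kernel element of \cite{MM} and the invariant forms of \cite{AB} in one and the same ideal. Note first that the coefficients of $(Y+Z)(Y-Z)^p$ are $\pm\bigl(\binom pi-\binom p{i-1}\bigr)$ for $0\leq i\leq p+1$. Hence
\begin{equation}\label{eq:terms}
(Y+Z)(Y-Z)^p\text{ has $p+2$ terms for even $p$, and $p+1$ for odd $p$.}
\end{equation}

\begin{proposition}\label{prop:many}
Suppose that $(n,d)\notin\{(3,2),(3,3),(4,2)\}$. Then $2n-1\leq\beta(n,d)$. For each $\mu\in[2n-1,\beta(n,d)]$, some artinian ideal generated by $\mu$ monomials of degree $d$ defines an algebra failing the WLP.
\end{proposition}

\begin{proof}
Consider the invariant form
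$$F=\begin{cases}
\bigl(X_1^2-X_1(X_2+X_3)+X_2X_3\bigr)(X_2-X_3)^{d-2}&\text{if }n=3,\\
(X_1-X_2)(X_3-X_4)^{d-1}&\text{if }n\geq4.
\end{cases}$$
It has $\tau(n,d)$ terms (for $n=3$ use \eqref{eq:terms}), and none of them is a pure power. Let $j=1$ if $d\geq3$, and $j=5$ if $d=2$. Then $F$ has degree at most $d-2$ in $X_j$.

The $2n-1$ monomials $x_i^d$ and $x_j^{d-1}x_i$, for $1\le i\le n$, are therefore among the $\beta(n,d)$ monomials of degree $d$ that annihilate $F$. Let $I$ be generated by any set of monomials lying between these two sets. Then $\ell x_j^{d-1}\in I$ and $I\circ F=0$, so $\kappa(S/I)\leq d-1<\gamma(S/I)$.
\end{proof}

\subsection{The case $n=4$, $\mu=6$}

\begin{proposition}\label{prop:six}
Let $d\geq2$ and $B=\Bbbk[x,y]/(x^d,y^d,x^{d-1}y)$. Then $B\otimes B$ fails the WLP.
\end{proposition}

\begin{proof}
Since $B_{2d-2}=0$, Lemma \ref{lem:tensor} applies with $u=v=1$ and $r=2d-2$. Together with \eqref{eq:two} it gives $\kappa(B\otimes B)\leq2d-3<\gamma(B\otimes B)$.
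\end{proof}

\section{Failure of the WLP with $n+1$ generators}\label{sec:aci}

\subsection{The case $n=3$}

The following is a special case of \cite[Theorem 6]{GLN}. Such examples go back to \cite{MMN}.

\begin{proposition}\label{prop:aci3}
If $d=3k$ with $k$ odd, then $A=\Bbbk[x,y,z]/(x^d,y^d,z^d,(xyz)^k)$ fails the WLP.
\end{proposition}

\begin{proof}
The invariant forms of degree $k-1$ have the basis $(X-Y)^i(X+Y-2Z)^{k-1-i}$, $0\le i\le k-1$. With respect to exchanging $X$ and $Y$, the symmetric forms have dimension $(k+1)/2$ and the antisymmetric forms have dimension $(k-1)/2$.

As $k$ is odd, the map $G\mapsto(xyz)^k\circ(V^kG)$ sends the first space to the second, so it has a kernel. By \eqref{eq:VG}, the map $\ell\colon A_{4k-2}\to A_{4k-1}$ is not surjective. Its source and target have the same dimension by Lemma \ref{lem:hf}.
\end{proof}

\subsection{The cases $n=4$ and $n=5$}

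\begin{proposition}\label{prop:aci45}
Let $n=4$ and $d\geq4$, or $n=5$ and $d\geq5$. Then the algebra $S/(x_1^d,\ldots,x_n^d,x_1^{\lceil d/2\rceil}x_2^{\lfloor d/2\rfloor})$ fails the WLP.
\end{proposition}

\begin{proof}
Write the algebra as $B\otimes C$, where $B$ involves $x_1,x_2$ and $C$ is the complete intersection in the other variables. The top degree of $B$ is $s=d-2+\lceil d/2\rceil$. We apply Lemma \ref{lem:tensor} with $u=1$ and $r=s+1$. It gives $\kappa(B\otimes C)\leq j+s$ whenever $\dim C_j>\dim C_{j+s+1}$.

For $n=4$, take $j=\lfloor d/2\rfloor-1$. Then $\dim C_j\geq2$ and $\dim C_{j+s+1}=\dim C_{2d-2}=1$. Using \eqref{eq:two} for both factors, we get $\kappa(B\otimes C)\leq2d-3<\gamma(B\otimes C)$.

For $n=5$, take $j=d-2$. Since $\dim C_i=\dim C_{3d-3-i}$, we have
$$\dim C_{j+s+1}=\dim C_{\lfloor d/2\rfloor}<\dim C_{d-2}.$$
Also $\gamma(C)\geq s$, by \eqref{eq:VG} with $k=\lfloor(d-1)/2\rfloor$. Hence $\kappa(B\otimes C)\leq d-2+s<\gamma(B\otimes C)$.
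\end{proof}

\begin{proposition}\label{prop:aci54}
The algebra $A=\Bbbk[x_1,\ldots,x_5]/(x_1^4,\ldots,x_5^4,x_1x_2x_3x_4)$ fails the WLP.
\end{proposition}

\begin{proof}
Write $A=B\otimes\Bbbk[x_5]/(x_5^4)$. The monomials of $B_7$ have as exponent vectors the $24$ permutations of $(3,3,1,0)$ and $(3,2,2,0)$. Thus
$$\dim A_7-\dim A_6=\dim B_7-\dim B_3=24-20>0,$$
and so $\gamma(A)\geq7$.

The elements of $B$ that are symmetric in $x_1,\ldots,x_4$ form a space of dimension three in degree $3$, and of dimension two in degree $7$. Hence $\ell_B^4u=0$ for some non-zero $u\in B_3$. Lemma \ref{lem:tensor} with $v=1$ and $r=4$ gives $\kappa(A)\leq6$.
\end{proof}

\section{Ideals forced to have the WLP}\label{sec:presence}

\subsection{The case $\mu>\beta(n,d)$}

The result of this subsection is due to Altafi and Boij \cite{AB}. So are the division into rows, the bound \eqref{eq:rows}, and the count for $p=1$ below. We replace their analysis of Toeplitz minors by a well-known lemma of Haj\'os, and we treat the remaining equality cases together.

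\begin{lemma}\label{lem:hajos}
A non-zero polynomial that vanishes to order at least $p$ at $(1,\ldots,1)$ has at least $p+1$ terms.
\end{lemma}

\begin{proof}
Suppose it has $N$ terms. Substituting $X_i=e^{w_it}$ for general real $w_i$ gives $\sum_{j=1}^Nc_je^{\lambda_jt}$ with distinct $\lambda_j$ and non-zero $c_j$. By the Vandermonde determinant, this function vanishes to order less than $N$ at $t=0$.
\end{proof}

\begin{proposition}\label{prop:terms}
A non-zero invariant form $F$ of degree $d$ in which no $X_i^d$ occurs has at least $\tau(n,d)$ terms.
\end{proposition}

\begin{proof}
Let $N$ be the number of terms. Choose a variable occurring in $F$, say $X_1$, and let $d-p$ be the degree of $F$ in it, so that $1\leq p\leq d-1$. Write $F=\sum_{j=0}^{d-p}X_1^jF_j$, and call the $F_j$ the \emph{rows} of $F$ with respect to $X_1$.

Invariance gives $(j+1)F_{j+1}=-\ell\circ F_j$, so no row is zero. Each term of $F$ has degree at least $p$ in $X_2,\ldots,X_n$, and $F=F(X_1-1,\ldots,X_n-1)$. Hence $F$, and with it each row, lies in $(X_2-1,\ldots,X_n-1)^p$. By Lemma \ref{lem:hajos} each row has at least $p+1$ terms, so
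\begin{equation}\label{eq:rows}
N\geq(p+1)(d-p+1)\geq2d.
\end{equation}
This settles the case $n\geq4$.

Let $n=3$. Let the degrees of $F$ in $X,Y,Z$ be $d-p$, $d-q$, $d-r$, where we may assume that $p\geq q\geq r\geq1$. By \eqref{eq:div}, the numbers $p,q,r$ are the multiplicities of $Y-Z$, $X-Z$, $X-Y$ in $F$. In particular $p+q+r\leq d$.

\smallskip
{\bf The case $p=1$.} With respect to each of the three variables, the rows of index $0,\ldots,d-1$ have at least two terms each, and the coefficients of each row sum to zero. A monomial of degree $d$ has at most one exponent greater than $d/2$. For odd $d$, the rows of index greater than $d/2$ therefore give $N\geq3(d-1)$.

For $d=2h$ these rows give $3(d-2)$ terms, and the three rows of index $h$ are disjoint from them. Only $(XY)^h$, $(XZ)^h$, $(YZ)^h$ can lie in two of those three rows. So the three rows contain at least four terms in all, unless they contain just these three monomials. The latter is impossible, because three non-zero numbers cannot sum to zero in pairs. Thus $N\geq3d-2$.

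\smallskip
{\bf The case $2\leq p\leq d-2$.} Here \eqref{eq:rows} reads
$$N\geq3d-3+(p-2)(d-2-p).$$
It remains to exclude $N=3d-3$ for even $d$. In that event $p\in\{2,d-2\}$, and each row with respect to $X$ has exactly $p+1$ terms. Since $F=F_0(Y-X,Z-X)$, the factors $Y-Z$, $Z$, $Y$ have multiplicities $p,q,r$ in $F_0$.

We claim that $p+q+r=d$. This is clear if $p=d-2$. If $p=2$, write $F_0=\sum c_iY^iZ^{d-i}$, where $c_0=c_d=0$. The coefficients of $-F_1$ are
$$(i+1)c_{i+1}+(d-i)c_i,\qquad 0\leq i\leq d-1.$$
Such a coefficient is non-zero whenever exactly one of $c_i,c_{i+1}$ is non-zero. As $F_1$ has only three terms, the three non-zero $c_i$ must be consecutive. Their indices run from $r$ to $d-q$, which proves the claim.

In both cases $q+r=d-p$ is even and $1\leq r\leq q\leq2$, so $q=r$. Up to non-zero scalars we obtain
$$F_0=(YZ)^q(Y-Z)^p,\qquad F_1=(YZ)^{q-1}(Y+Z)(Y-Z)^p.$$
As $p$ is even, $F_1$ has $p+2$ terms by \eqref{eq:terms}, a contradiction.
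\end{proof}

\begin{corollary}\label{cor:upper}
If an artinian ideal $I$ is minimally generated by $\mu>\beta(n,d)$ monomials of degree $d$, then $S/I$ has the WLP.
\end{corollary}

\begin{proof}
A form of degree $d$ annihilated by $I$ has fewer than $\tau(n,d)$ terms, and none of them is a pure power. By Proposition \ref{prop:terms}, $\gamma(S/I)\leq d-1$. Clearly $\kappa(S/I)\geq d-1$.
\end{proof}

\subsection{Filtrations by complete intersections}

A \emph{box} is a graded module of the form $\bigl(S/(x_1^{d_1},\ldots,x_n^{d_n})\bigr)(-t)$ with all $d_j\geq1$. Its \emph{weight} is the sum $2t+\sum_j(d_j-1)$ of its lowest and highest degrees. The next lemma combines the Stanley--Watanabe theorem with the splitting technique of \cite[Theorem 1]{GLN}. For direct sums of quadratic boxes, see also \cite[Theorem 2.3]{Hoa}.

\begin{lemma}\label{lem:box}
Suppose that $A$ has a filtration by graded submodules whose successive quotients are boxes with weights in $[w,w']$. Then $\ell\colon A_i\to A_{i+1}$ is injective if $2i+1\leq w$, and surjective if $2i+1\geq w'$. In particular, $A$ has the WLP if no odd integer lies strictly between $w$ and $w'$.
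\end{lemma}

\begin{proof}
Injectivity and surjectivity are preserved under extensions. So it suffices to treat one box $M$, with $t=0$ and weight $w$. This is the theorem of \cite{St,Wa}, and we recall the standard $\mathfrak{sl}_2$ argument.

Declare the monomials of $M$ orthogonal, with $\|x^a\|^2=\prod_j\prod_{s=1}^{a_j}s(d_j-s)$. The adjoint of $\ell$ is then $\Lambda\colon x^a\mapsto\sum_ja_j(d_j-a_j)x^a/x_j$, and $\Lambda\ell-\ell\Lambda$ acts on $M_i$ as the scalar $w-2i$. Thus
$$\|\ell f\|^2-\|\Lambda f\|^2=(w-2i)\|f\|^2\qquad\text{for }f\in M_i.$$
Hence $\ell$ is injective on $M_i$ if $2i<w$. If $2i+2>w$, then $\Lambda$ is injective on $M_{i+1}$, so $\ell$ maps $M_i$ onto $M_{i+1}$.
\end{proof}

Consider $A=S/(x_1^d,\ldots,x_n^d,x_1^{a_1}\cdots x_s^{a_s})$, where $s\geq2$ and the $a_j$ are positive with sum $d$. Put $m_j=x_1^{a_1}\cdots x_j^{a_j}$, so that $m_0=1$ and $m_sA=0$. The quotient $m_{j-1}A/m_jA$ is the box in which the exponent of $x_i$ ranges over $[a_i,d-1]$ for $i<j$, over $[0,a_j-1]$ for $i=j$, and over $[0,d-1]$ for $i>j$. Its weight is $n(d-1)-d+a_1+\cdots+a_j$. So $A$ is filtered by boxes with weights in
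\begin{equation}\label{eq:weights}
[\,n(d-1)-d+a_1,\ n(d-1)\,].
\end{equation}

\subsection{The case $n=3$}

Real linear factors are always counted with multiplicity. The following lemma is a variant, for repeated directions, of a theorem of Sylvester on real sums of powers; see \cite[Theorem 3.2]{Re}.

\begin{lemma}\label{lem:rolle}
Let $F$ be a non-zero invariant form in $X,Y,Z$, and let $m$ be a monomial with $m\circ F=0$. Suppose that $F$ is not annihilated by any power of a variable that divides $m$. Then $F$ has at most $\deg m$ real linear factors.
\end{lemma}

\begin{proof}
We may assume that no proper divisor of $m$ annihilates $F$. By hypothesis $m$ involves at least two variables, say $x$ and $y$. The form $H=(m/xy)\circ F$ is annihilated by $xy$, but neither by $x$ nor by $y$. Hence $H=\lambda P^e+\lambda'Q^e$ with $\lambda\lambda'\neq0$, and so $H$ has at most two real linear factors.

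Passing from an invariant form to a non-zero partial derivative lowers the number of real linear factors by at most one. Indeed, by symmetry we may differentiate with respect to $P$. Write the form as $Q^sG(P,Q)$ with $Q\nmid G$, and apply Rolle's theorem to $G(t,1)$. Since $H$ is obtained from $F$ by $\deg m-2$ differentiations, the lemma follows.
\end{proof}

We can now reprove \cite[Proposition 1]{GLN}.

\begin{proposition}\label{prop:three}
Let $I=(x^d,y^d,z^d,m)$, where $m$ is a monomial of degree $d$ that is not a pure power. If $d\not\equiv3\pmod6$, then $A=\Bbbk[x,y,z]/I$ has the WLP.
\end{proposition}

\begin{proof}
Write $m=x^ay^bz^c$ with $a\geq b\geq c$. We must show that $\ell\colon A_{D-1}\to A_D$ has maximal rank for $D=d-1+k$ with $k\geq1$. If $2k\leq a$, it is injective by Lemma \ref{lem:box} and \eqref{eq:weights}. So assume that $2k>a$.

Let $K$ be the space of invariant forms of degree $D$ annihilated by $I$. It is dual to the cokernel of our map. By \eqref{eq:VG}, every $F\in K$ has the form $V^kG$.

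A non-zero $F\in K$ is not annihilated by $x^a$. Otherwise, by \eqref{eq:div}, it would be divisible by $(Y-Z)^{D-a+1}(X-Y)^k(X-Z)^k$, whose degree exceeds $D$. The same holds for $y^a$ and $z^a$. So Lemma \ref{lem:rolle} applies to $F$ and to any divisor of $m$ that annihilates $F$.

If $3k>d$, then $V^k$ already has more than $d$ real linear factors. Hence $K=0$, and the map is surjective.

Now let $r=d-3k\geq0$. By Lemma \ref{lem:hf}, the map is injective provided that $\dim K\leq r$. Suppose that $\dim K>r$. Choose $\varepsilon\in\{0,1\}$ with $\varepsilon\equiv k\pmod2$. Since $d\not\equiv3\pmod6$, we have $\varepsilon\leq r$. Impose on $F=V^kG\in K$ the two requirements
$$(m/x^{\varepsilon})\circ F=0,\qquad (X-Y)^{r-\varepsilon}\text{ divides }G.$$
The first amounts to at most $\varepsilon$ linear conditions, because $(m/x)\circ F$ is annihilated by $x$ and so is a scalar multiple of $(Y-Z)^k$. The second amounts to at most $r-\varepsilon$ linear conditions. Some non-zero $F$ therefore satisfies both.

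The form $G/(X-Y)^{r-\varepsilon}$ has odd degree $k-1+\varepsilon$, so it has a real linear factor. Thus $F$ has at least
$$3k+(r-\varepsilon)+1=\deg(m/x^\varepsilon)+1$$
real linear factors, contradicting Lemma \ref{lem:rolle}.
\end{proof}

\subsection{The case $n\geq4$}

\begin{proposition}\label{prop:few}
Let $I$ be an artinian ideal minimally generated by $\mu$ monomials of degree $d$. Then $A=S/I$ has the WLP in each of the following cases.
\begin{enumerate}
\item[(a)] $d=2$ and $\mu=n+1$.
\item[(b)] $d=2$, $n\geq5$ is odd, and $\mu=n+2$.
\item[(c)] $(n,d,\mu)$ is $(5,2,8)$ or $(6,2,10)$.
\item[(d)] $(n,d,\mu)=(4,3,5)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:box} throughout. When $d=2$, we regard the squarefree generators as the edges of a graph on $n$ vertices.

(a) By \eqref{eq:weights}, the weights lie in $[n-1,n]$.

(b) If the edges are $x_1x_2$ and $x_1x_3$, then $A/x_1A$ and $x_1A$ are boxes of weight $n-1$, whatever the parity of $n$. If the edges are $x_1x_2$ and $x_3x_4$, the filtration
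$$A\supset(x_1,x_3)A\supset x_3A\supset x_1x_3A\supset0$$
has as quotients boxes of weights $n-2$, $n-1$, $n-1$, $n$. Here $n-1$ is even.

(c) There are $n-2>n/2$ edges, so two of them meet. Thus $A$ is a quotient of the first algebra in (b), whose boxes have weight $n-1\leq5$. Hence $\ell\colon A_i\to A_{i+1}$ is surjective for $i\geq2$.

It remains to prove injectivity on $A_1$. Suppose that $\ell f=0$ with $f=\sum c_ix_i\neq0$. Then $x_ix_j$ is an edge whenever $i\neq j$ and $c_i+c_j\neq0$. If exactly $t<n$ of the $c_i$ are non-zero, this gives at least $t(n-t)\geq n-1$ edges. If all are non-zero, the pairs of equal sign give at least $4$ edges for $n=5$ and at least $6$ for $n=6$. In each case there are more than $n-2$ edges, a contradiction.

(d) We may assume that the fifth generator is $x_1^2x_2$ or $x_1x_2x_3$. In the first case the weights \eqref{eq:weights} lie in $[7,8]$. In the second they lie in $[6,8]$, so only the map $A_3\to A_4$ is in question. Eliminating $x_4$ gives
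$$A/\ell A\cong B/\bigl((x+y+z)^3\bigr),\qquad B=\Bbbk[x,y,z]/(x^3,y^3,z^3,xyz).$$
The space $B_4$ has the basis $x^2y^2$, $x^2z^2$, $y^2z^2$. In $B$ we have $x(x+y+z)^3=3(x^2y^2+x^2z^2)$, and symmetrically for $y$ and $z$. These three elements span $B_4$, so the map is surjective.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call the pairs $(n,d)=(3,2),(3,3),(4,2)$ \emph{exceptional}. For these pairs $(\alpha,\beta)$ equals $(5,2)$, $(4,4)$, $(6,6)$, respectively. For all other pairs, $\alpha(n,d)\leq2n-1\leq\beta(n,d)$ by Proposition \ref{prop:many}. This proves the last assertion.

\smallskip
{\bf The case $\mu\notin\Sigma_{n,d}$.} An artinian ideal has $\mu\geq n$ generators. If $\mu=n$, the algebra is a box and Lemma \ref{lem:box} applies. If $\mu>\beta(n,d)$, Corollary \ref{cor:upper} applies. What remains is the range $n<\mu<\alpha(n,d)$ and the triple $(n,d,\mu)=(6,2,10)$. These cases are covered by Propositions \ref{prop:three} and \ref{prop:few}.

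\smallskip
{\bf The case $\mu\in\Sigma_{n,d}$.} Fix $d$. Let $E_n$ be the set of integers $e$ such that some artinian ideal in $n$ variables, minimally generated by $n+e$ monomials of degree $d$, defines an algebra failing the WLP. We have three rules.
\begin{enumerate}
\item[(R1)] If $(n,d)$ is not exceptional, then $E_n$ contains the non-empty interval $[n-1,\beta(n,d)-n]$.
\item[(R2)] If $e\in E_n$, then $[e,e+d-1]\subseteq E_{n+2}$.
\item[(R3)] If $e\in E_n$, then $e\in E_{n+3}$ when $d=3$, and $e+1\in E_{n+3}$ when $d=2$.
\end{enumerate}
Rule (R1) is Proposition \ref{prop:many}. Rule (R2) follows from Corollary \ref{cor:peak} and \eqref{eq:two}, since an ideal in two variables can be given any number of generators from $2$ to $d+1$. For (R3), apply Corollary \ref{cor:peak} to the quotients of $\Bbbk[x,y,z]$ by $(x^3,y^3,z^3)$ and by $(x^2,y^2,z^2,xy)$. Their Hilbert functions are $(1,3,6,7,6,3,1)$ and $(1,3,2)$.

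By (R1), it suffices to show that $\mu-n\in E_n$ for those $\mu\in\Sigma_{n,d}$ with $\mu\leq2n-1$. For small $n$ this is done in the following table.
\begin{center}
\begin{tabular}{c|c|l}
$d$&$n$&elements of $E_n$\\\hline
$\geq4$&$3$&$2$ by (R1); also $1$ by Proposition \ref{prop:aci3} if $d\equiv3\pmod6$\\
&$4$&$1$ by Proposition \ref{prop:aci45}; $2$ by Proposition \ref{prop:six}; $3$ by (R1)\\
&$5$&$1$ by Propositions \ref{prop:aci45} and \ref{prop:aci54}; $2,3,4$ by (R2)\\\hline
$3$&$3$&$1$ by Proposition \ref{prop:aci3}\\
&$4$&$2$ by Proposition \ref{prop:six}; $3$ by (R1)\\
&$5$&$1,2,3$ by (R2); $4$ by (R1)\\
&$6$&$1$ by (R3); $2,3,4,5$ by (R2)\\\hline
$2$&$4$&$2$ by Proposition \ref{prop:six}\\
&$5$&$4$ by (R1)\\
&$6$&$2,3$ by (R2); $5$ by (R1)\\
&$7$&$3$ by (R3); $4,5$ by (R2); $6$ by (R1)\\
&$8$&$2,3,4,5,6$ by (R2); $7$ by (R1)
\end{tabular}
\end{center}
If $E_n$ contains a non-empty interval $[e,n-1]$, then $E_{n+2}$ contains $[e,n]$ by (R2) and $n+1$ by (R1). Starting from the last two lines of each block, induction on $n$ gives $[\alpha(n,d)-n,\,n-1]\subseteq E_n$ for all larger $n$.
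\end{proof}

\section{A concluding remark}\label{sec:remark}

The proof explains the missing value $\mu=10$ for $(n,d)=(6,2)$. On six vertices, a graph with at most three edges can be a matching, and matchings with two or three edges fail the WLP. A graph with at least five edges can contain a spanning star, which gives a kernel in degree one. Four edges are too many for a matching and too few for such a kernel, and Proposition \ref{prop:few}(c) uses nothing else about the graph.

\end{document}
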